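\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Curl}{\operatorname{Curl}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Spatially Compact Einstein-Yang-Mills-Higgs Solutions\\
Stable under All Linear Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A one-parameter family of static solutions of the $SU(2)$ Einstein-Yang-Mills-Higgs equations, with a Higgs doublet and no cosmological constant, is given in closed form. The spatial sections are round three-spheres, and neither the Yang-Mills amplitude nor the Higgs field has a zero. Linear stability is decided analytically along the whole family, with {\sl no symmetry assumption} on the perturbations. The solutions are proved to be {\sl stable} precisely when $\beta=M_{\rm H}/M_{\rm W}$ exceeds a critical value $\beta_c$, where $9.52<\beta_c<9.64$. Gravity is essential, since the same matter fields are unstable on a rigid sphere. Just below $\beta_c$ all growing modes have complex $\omega^2$.
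\end{abstract}

Non-abelian gauge fields coupled to gravity can support static, globally regular spacetimes of topology $\mathbb{R}\times S^3$; see \cite{VG} for a review. The simplest example is an explicit solution of Einstein-Yang-Mills theory with a positive cosmological constant (EYM-$\Lambda$) \cite{Anal}, the first member of a discrete series \cite{Volkov96}. Breitenlohner, Forg\'acs and Maison found numerically that in Einstein-Yang-Mills-Higgs (EYMH) theory the potential of a Higgs triplet can take over the role of $\Lambda$ \cite{BFM}. Forg\'acs and Reuillon obtained further triplet solutions and treated the Higgs doublet \cite{FR}.

Whether such a universe can be stable is a harder question. The EYM-$\Lambda$ solutions are not \cite{Brod,FR03}. The strongest positive result we know of in EYMH theory is that of Ref.\ \cite{FR}: for a nodeless triplet family, a numerical search combined with an analytic argument in the odd parity sector revealed no unstable spherically symmetric mode. Non-spherical perturbations were left open, and every doublet solution of Ref.\ \cite{FR} has an unstable mode. With other kinds of matter, the Einstein universe filled with an ordinary fluid can be stable against inhomogeneous perturbations, but it retains its homogeneous instability \cite{Barrow}. That instability can be removed by combining a negative cosmological constant with a phenomenological solid medium \cite{SHU}. For models with several matter components, Ref.\ \cite{SHU} then projects out the lowest harmonics by passing to a quotient of $S^3$.

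In this Letter we prove that the doublet theory of Ref.\ \cite{FR}, with nothing added to it, has static solutions on $\mathbb{R}\times S^3$ which are linearly stable against {\sl all} perturbations. The solutions are explicit, the proof uses no numerical integration, and the range of stability is determined sharply. To our knowledge these are the first spatially compact EYMH solutions for which full linear stability has been established. They escape the doublet instability of Ref.\ \cite{FR} because they are not parity invariant and so lie outside the minimal Ansatz used there.

The $SO(4)$-invariant Ansatz that we use is known. Emoto, Hosotani and Kubota applied it to expanding universes and found a nontrivial local minimum of the matter potential at fixed radius \cite{EHK}; see also \cite{GD}. Our backgrounds are equilibria of their ordinary differential equations at zero cosmological constant and zero mixing angle. The new result is the stability theorem. Its proof follows the classical method of the second-order energy \cite{BD,HW}. We show that this energy is positive on all inhomogeneous perturbations, and we reduce the three remaining modes to a cubic equation.

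In signature $(-+++)$, and in units where $4\pi G$ and the gauge coupling equal one, the Lagrangian is
\be\label{lag}
\mathcal{L}=\frac14R-\frac14F^a_{\mu\nu}F^{a\,\mu\nu}-|D\Phi|^2
-\frac{\beta^2}{8}\left(|\Phi|^2-\alpha^2\right)^2 .
\ee
Here $\Phi$ is a complex doublet, $D=d+A^aT_a$ and $[T_a,T_b]=\epsilon_{abc}T_c$. The parameters $\alpha$ and $\beta=M_{\rm H}/M_{\rm W}$ are those of the doublet equations in Ref.\ \cite{FR}. Let $e^a$ be an oriented orthonormal coframe on the unit three-sphere with $de^a=-\epsilon_{abc}\,e^b\wedge e^c$. For $0<p<1$ put $q:=1-p$ and
\be\label{sol}
ds^2=-dt^2+r_0^2\,e^ae^a,\qquad A^a=(1+p)\,e^a,\qquad \Phi=(0,H_0)^T,
\ee
\be\label{par}
r_0^2=2q(1+p)^2,\qquad H_0^2=\frac{2p}{(1+p)^2},\qquad
\alpha=\frac{\sqrt2}{1+p},\qquad \beta=\frac{\sqrt3}{2}\,\frac{1+p}{q}\,.
\ee
As for the families of Refs.\ \cite{BFM,FR}, the couplings lie on a curve, here $\beta(\sqrt2\,\alpha-1)=\sqrt3/2$.

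To see that (\ref{sol}) is a solution, note first that all nearby configurations can be put in the unitary gauge, since $\Phi\ne0$. We write $\Phi=(0,H_0(1+z))^T$ and $A^a=(1+p)\theta^a$, and we divide the spacetime metric by $r_0^2$, rescaling $t$ accordingly. Up to a constant factor the Lagrangian becomes
\be\label{lag2}
\frac14R-\frac1{8q}\mathcal{F}^a_{\mu\nu}\mathcal{F}^{a\,\mu\nu}
-\frac p2(1+z)^2\theta^a_\mu\theta^{a\,\mu}-H_0^2(\partial z)^2
-\frac3{4q}\left[1-p(1+z)^2\right]^2,
\ee
with $\mathcal{F}^a=d\theta^a+\frac12(1+p)\epsilon_{abc}\theta^b\wedge\theta^c$. The background is now the unit sphere with $\theta^a=e^a$ and $z=0$. For a spatial metric $\gamma$ define
\begin{align}
\mathcal{E}&=\int\!\sqrt\gamma\,\Big(\rho-\frac14R[\gamma]\Big),\label{En}\\
\rho&=\frac1{8q}\mathcal{F}^a_{ij}\mathcal{F}^{a\,ij}
+\frac p2(1+z)^2\theta^a_i\theta^{a\,i}+H_0^2|\nabla z|^2
+\frac3{4q}\left[1-p(1+z)^2\right]^2.\nonumber
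\end{align}
A static, purely magnetic configuration with unit lapse solves the field equations if and only if $\rho=R[\gamma]/4$ and $\mathcal{E}$ is stationary.

The Lagrangian (\ref{lag2}) is invariant under constant rotations of the index $a$. The background is invariant under $SO(4)$, acting by isometries combined with such rotations. The gradient of $\mathcal{E}$ at the background is therefore invariant too, and it suffices to vary $\mathcal{E}$ among invariant configurations. These are $\gamma=e^{2\psi}e^ae^a$, $\theta^a=(1+\tau)e^a$ with constant $\psi,\tau,z$, and for them
\begin{align*}
\frac{\mathcal{E}}{2\pi^2}={}&-\frac32e^{\psi}
+\frac3{4q}e^{-\psi}(1+\tau)^2\big[q-(1+p)\tau\big]^2\\
&+\frac{3p}2e^{\psi}(1+z)^2(1+\tau)^2+\frac3{4q}e^{3\psi}\big[1-p(1+z)^2\big]^2 .
\end{align*}
This expression and its three first derivatives vanish at $\psi=\tau=z=0$. Since $\rho$ is constant, both conditions hold, and (\ref{sol}) is an exact solution.

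The solutions are in particular spherically symmetric. The gauge field is $\frac12(1+p)g^{-1}dg$, where $g$ identifies $S^3$ with $SU(2)$. In the notation of Ref.\ \cite{FR}, the gauge invariant modulus of the Yang-Mills amplitude is
\[
W^2+K^2=\cos^2x+p^2\sin^2x\ \ge\ p^2,
\]
where $x$ is the polar angle on $S^3$. Thus the solutions are nodeless. As $p\to0$ one has $H_0\to0$, $r_0^2\to2$, $\alpha^4\beta^2/4\to3/4$ and $\alpha^2\to2$. The family therefore leaves the explicit EYM-$\Lambda$ solution at the bifurcation point $\alpha_{1,0}^2=2$ of Ref.\ \cite{FR}, along a different branch from the one studied there.

\medskip
{\bfseries Stability Analysis}.
We shall prove that there is a number $p_c$, with $5/6<p_c<0.835$, for which the following statements hold.
\begin{itemize}
\item[a)] If $p>p_c$, every smooth solution of the linearized EYMH equations can be put in a gauge in which it stays bounded, with all its derivatives, for all $t\in\mathbb{R}$. The bound is uniform in the initial data, in the sense of Eq.\ (\ref{bound}) below.
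\item[b)] If $p=p_c$ there is a gauge invariant perturbation growing linearly in $t$. If $p<p_c$ there is one growing exponentially.
\end{itemize}
By (\ref{par}) the stable range is $\beta>\beta_c$, or equivalently $1/\sqrt2<\alpha<\alpha_c$, where
\be\label{crit}
9.52<\beta_c<9.64,\qquad 0.770<\alpha_c<0.772 .
\ee

We begin with the linearized equations. Let $\pi^{ij}$, $E^{ai}$ and $\pi_z$ be the momenta conjugate to $\gamma_{ij}$, $\theta^a_i$ and $z$. The normal component of $\theta^a$ is an auxiliary field proportional to the gauge covariant divergence $D_iE^{ai}$. After its elimination, the Hamiltonian of (\ref{lag2}) is $\int(N\mathcal{C}+N^i\mathcal{C}_i)$. Here $\mathcal{C}_i$ generates spatial Lie derivatives, and
\be\label{ham}
\mathcal{C}=\frac1{\sqrt\gamma}\left[4\pi^{ij}\pi_{ij}-2(\tr\pi)^2+q|E|^2
+\frac{(D_iE^{ai})^2}{2p(1+z)^2}+\frac{\pi_z^2}{4H_0^2}\right]
+\sqrt\gamma\,\Big(\rho-\frac14R[\gamma]\Big).
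\ee
The background momenta vanish. We use the following notation:
\begin{itemize}
\item $Q=(\delta\gamma,\delta\theta,z)$, $\Pi=(\pi,E,\pi_z)$, $n=\delta N$ and $X^i=\delta N^i$;
\item $\cK(\Pi)$ is the integral of the square bracket in (\ref{ham}), with its coefficients evaluated on the background;
\item $\cU(Q)$ is the quadratic term in the expansion of $\mathcal{E}$;
\item $\mathsf{C}Q$ is the linearization of $\rho-R[\gamma]/4$, and $\mathsf{L}X$ is the Lie derivative of the background along $X$.
\end{itemize}
With a dot for $\partial_t$ and a star for the adjoint, the linearized equations are
\be\label{lin}
\dot Q=\frac{\delta\cK}{\delta\Pi}+\mathsf{L}X,\qquad
\dot\Pi=-\frac{\delta\cU}{\delta Q}-\mathsf{C}^*n,\qquad
\mathsf{C}Q=0,\qquad \mathsf{L}^*\Pi=0 .
\ee
An infinitesimal diffeomorphism with time component $\zeta$ and spatial part $\xi$ adds $\mathsf{L}\xi$ to $Q$ and $-\mathsf{C}^*\zeta$ to $\Pi$.

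Since $\rho-R[\gamma]/4$ is a scalar which vanishes on the background, $\mathsf{C}\mathsf{L}=0$. Since $\mathcal{E}$ is diffeomorphism invariant and stationary, the Hessian of $\mathcal{E}$ annihilates $\mathsf{L}X$. It follows from (\ref{lin}) that
\be\label{cons}
\frac{d}{dt}(\cK+\cU)=-\Big\langle n,\mathsf{C}\frac{\delta\cK}{\delta\Pi}\Big\rangle
=-\big\langle n,\mathsf{C}(\dot Q-\mathsf{L}X)\big\rangle=0 .
\ee
All operators in (\ref{lin}) commute with $SO(4)$. The invariant part of a perturbation and its orthogonal complement therefore evolve independently, and each obeys (\ref{cons}). We call them the isotropic and the inhomogeneous part. The latter includes the anisotropic Bianchi IX modes.

From now on all indices, norms and derivatives refer to the unit sphere and its Levi-Civita connection. We use the frame $e^a$ to regard $\delta\theta^a=w_{ai}e^i$ as a tensor, and we split it as
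\be
w=\tau\one+\epsilon\!\cdot\!v+s,\qquad (\epsilon\!\cdot\!v)_{ai}=\epsilon_{aib}v_b ,
\ee
with $s$ symmetric and traceless. The connection forms are $\omega^a{}_c=\epsilon_{abc}e^b$, so that
\be\label{lie}
\mathsf{L}\xi:\qquad \delta\gamma_{ij}=\nabla_i\xi_j+\nabla_j\xi_i,\qquad
w_{ai}=\nabla_i\xi_a+\epsilon_{aib}\xi_b,\qquad z=0 .
\ee

We need the standard harmonic decomposition on $S^3$ \cite{Harm}. Define $(\Curl w)_{ai}=\epsilon_{ijk}\nabla_jw_{ak}$. Tensors of rank at most two are spanned by those built from three mutually orthogonal families:
\begin{itemize}
\item scalars $Y$ with $-\Delta Y=l(l+2)Y$, $l\ge0$;
\item transverse vectors $Z$ with $\curl Z=cZ$, $c=\pm2,\pm3,\dots$, where $c=\pm2$ gives the Killing fields;
\item symmetric transverse traceless (TT) tensors $\Theta$ with $\Curl\Theta=c\,\Theta$ and $-\nabla^2\Theta=(c^2-3)\Theta$, $c=\pm3,\pm4,\dots$.
\end{itemize}
All harmonics are taken real and of unit $L^2$ norm.

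We now fix the gauge at each time. By York's decomposition \cite{York}, $\xi$ can be chosen so that
\be\label{g1}
\delta\gamma=2\psi\one+h,\qquad h\ \hbox{ TT}.
\ee
This leaves the conformal Killing fields free. By (\ref{lie}), the field $\xi=\nabla Y$ with $l=1$ shifts $\psi$ by $-Y$. A Killing field with $c=-2$ shifts $v$ by $2\xi$, and one with $c=2$ acts trivially. Finally, $\zeta$ changes $\tr\pi$ by $-\frac12\Delta\zeta$, as can be read off from the constraint (\ref{con}) below. We can therefore impose
\be\label{g2}
\psi\ \hbox{has no $l=1$ part},\qquad v\ \hbox{has no $c=-2$ part},\qquad
\tr\pi\ \hbox{is constant on $S^3$}.
\ee
In this gauge the inhomogeneous part has $\tr\pi=0$, so $\cK$ is a sum of squares on it.

To compute $\cU$ we may set $\gamma=e^{2\psi}\exp h$, because the parametrization at second order is immaterial at a stationary point. The dual of $\mathcal{F}^a$ with respect to the round metric is the matrix
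\be\label{B}
B=-q\one+\cD w+(1+p)\cof w,\qquad
\cD w:=\Curl w+p\,(\one\tr w-w^T),
\ee
where $\cof w$ is the matrix of cofactors. One has
\[
\tr\cD w=6p\tau-2\dv v,\quad \tr\cof w=3\tau^2+|v|^2-\tfrac12|s|^2,\quad
|w|^2=3\tau^2+2|v|^2+|s|^2 .
\]
The magnetic term of $\sqrt\gamma\,\rho$ is $\frac1{4q}e^{-\psi}\tr(Be^hB^T)$. The mass term is $\frac p2e^\psi(1+z)^2\tr[(\one+w)e^{-h}(\one+w)^T]$. Expanding to first order gives $\delta\rho=\dv v-3\psi$, while $\frac14\delta R=-\Delta\psi-3\psi$. The Hamiltonian constraint thus takes the simple form
\be\label{con}
\mathsf{C}Q=\Delta\psi+\dv v=0 .
\ee
At second order the contributions to the integrand of $\mathcal{E}$ are, up to total derivatives,
\begin{align*}
\hbox{magnetic:}\quad&\tfrac1{4q}|\cD w|^2-\tfrac{1+p}2\tr\cof w-\tfrac12h\!\cdot\!\cD w
+\tfrac q8|h|^2+\tfrac12\psi\tr\cD w+\tfrac{3q}8\psi^2,\\
\hbox{mass:}\quad&\tfrac p2\left[|w|^2-2h\!\cdot\!w+\tfrac12|h|^2+6(\psi+2z)\tau
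+\tfrac32\psi^2+6\psi z+3z^2\right],\\
\hbox{Higgs:}\quad&H_0^2|\nabla z|^2+\tfrac{27q}8\psi^2-9p\,\psi z
+\big(\tfrac{3p^2}q-\tfrac{3p}2\big)z^2,\\
\hbox{curvature:}\quad&-\tfrac12|\nabla\psi|^2-\tfrac34\psi^2
+\tfrac1{16}\left(|\nabla h|^2+2|h|^2\right).
\end{align*}
The last line is the standard second variation of the total scalar curvature at the unit sphere \cite{Besse}. Adding the four lines gives
\begin{align}
\cU=\int\Big\{&-\frac12|\nabla\psi|^2-\psi\dv v+H_0^2|\nabla z|^2
+\frac3q(q\psi-pz)^2+6p(\psi+z)\tau\nonumber\\
&+\frac1{4q}|\cD w|^2-\frac32\tau^2-\frac q2|v|^2+\frac{1+3p}4|s|^2\nonumber\\
&+\frac1{16}|\nabla h|^2+\frac{2+p}8|h|^2-h\!\cdot\!\Big(\frac12\cD w+p\,w\Big)\Big\}.
\label{U}
\end{align}
The action of $\cD$ on harmonics follows from
\be\label{curls}
\Curl(Y\one)=\epsilon\!\cdot\!\nabla Y,\quad
\Curl(\epsilon\!\cdot\!v)_{ai}=\nabla_av_i-\delta_{ai}\dv v,\quad
\Curl(\nabla v)=-\epsilon\!\cdot\!v,
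\ee
where $(\nabla v)_{ai}=\nabla_iv_a$; the last relation is the Ricci identity. Different members of an orthonormal basis of harmonics do not mix in (\ref{U}), so we can treat them one at a time.

\medskip
{\sl In the tensor sector}, $s=\hat s\,\Theta$, $h=\hat h\,\Theta$ and $\cD\Theta=(c-p)\Theta$. Hence
\be
\cU=b_1\hat s^2+b_2\hat h^2-\frac{c+p}2\,\hat h\hat s,\qquad
b_1=\frac{(c-p)^2}{4q}+\frac{1+3p}4,\qquad b_2=\frac{c^2+1+2p}{16}\,.
\ee
Since $(c-p)^2\ge(3-p)^2\ge9q$, we have $b_1\ge5/2$. Moreover
\[
\tfrac14(c+p)^2\le\tfrac12(c^2+1)\le8b_2\le\tfrac45\cdot4b_1b_2 .
\]
It follows that, for every $p$,
\be\label{tens}
\cU\ge\big(1-2/\sqrt5\,\big)\big(b_1\hat s^2+b_2\hat h^2\big).
\ee

\medskip
{\sl In the vector sector}, $w$ is a combination of $S_{ai}=\nabla_aZ_i+\nabla_iZ_a$ and $\Omega=\epsilon\!\cdot\!Z$. These have $\|S\|^2=2(c^2-4)$ and $\|\Omega\|^2=2$. Using $\nabla Z=\frac12S-\frac c2\Omega$ in (\ref{curls}) we get
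\[
\Curl\Omega=\tfrac12S+\tfrac c2\Omega,\qquad \Curl S=\tfrac c2S+\tfrac12(c^2-4)\Omega .
\]
In the orthonormal basis along $(S,\Omega)$, the form $\cU$ has the matrix $\mathcal{M}/4q$, where
\be
\mathcal{M}=\cD^2+\begin{pmatrix}q(1+3p)&0\\0&-q^2\end{pmatrix},\qquad
\cD=\frac12\begin{pmatrix}c-2p&\sqrt{c^2-4}\\ \sqrt{c^2-4}&c+2p\end{pmatrix}.
\ee
Here $\det\cD=1-p^2$, and the diagonal entries of $\cD^2$ are $\frac12c^2-1+p^2\mp cp$. This gives
\be\label{vec}
\det\mathcal{M}=2pq\,(c+2)(c-q),\qquad \tr\mathcal{M}=c^2-2q^2 .
\ee
For $|c|\ge3$ both are positive, and the smaller eigenvalue is at least $\det\mathcal{M}/\tr\mathcal{M}\ge2pq/3$. For $|c|=2$ the tensor $S$ vanishes and only the entry $\mathcal{M}_{22}$ remains. It equals $4p$ for $c=2$. It vanishes for $c=-2$, which is the pure gauge mode excluded by (\ref{g2}). The vector sector is therefore also positive for every $p$.

\medskip
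{\sl In the scalar sector} with $l\ge1$, put $\kappa=l(l+2)$, $\nu=\kappa-3$ and $Y_{ij}=\nabla_i\nabla_jY+\frac\kappa3\delta_{ij}Y$. Then $\|Y_{ij}\|^2=\frac23\kappa\nu$. We write $v=\chi\nabla Y$ and $s_{ij}=\sigma Y_{ij}$, and we let $\tau$ and $z$ now denote the coefficients of $Y$. The constraint (\ref{con}) gives $\psi=-\chi Y$, and (\ref{curls}) gives
\[
\cD w=\Big(\frac23\kappa\chi+2p\tau\Big)Y\one
+\Big(\tau+\frac\nu3\sigma+p\chi\Big)\epsilon\!\cdot\!\nabla Y+(\chi-p\sigma)\,Y_{ij}.
\]
Completing the square in $z$, we obtain from (\ref{U})
\begin{align}
\cU={}&H_0^2\kappa z^2+\frac3q\big[pz+q(\chi+\tau)\big]^2+\cU_0,\label{scal}\\
\cU_0={}&-\frac{3+q}2\kappa\chi^2-6\chi\tau-\Big(\frac32+3q\Big)\tau^2
+\frac{1+3p}6\kappa\nu\sigma^2\nonumber\\
&+\frac1{4q}\Big[\frac43(\kappa\chi+3p\tau)^2
+2\kappa\Big(\tau+\frac\nu3\sigma+p\chi\Big)^2+\frac23\kappa\nu(\chi-p\sigma)^2\Big].\nonumber
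\end{align}
The substitution $\tau=-\frac\kappa3(\chi+u)$, $\sigma=\chi+y$ turns this into
\begin{align}
\frac{6q}\kappa\,\cU_0={}&-q(9+3q)\chi^2+12q\chi(\chi+u)-q(1+2q)\kappa(\chi+u)^2
+q(1+3p)\nu(\chi+y)^2\nonumber\\
&+2\kappa(q\chi-pu)^2+\nu(q\chi-py)^2+\tfrac13(3q\chi+\kappa u-\nu y)^2\nonumber\\
={}&q\nu\big[(1+2p)\chi^2-4\chi(u-py)\big]+(5p-3)\kappa u^2\nonumber\\
&+(1+2pq)\nu y^2+\tfrac13(\kappa u-\nu y)^2 .\label{key}
\end{align}
The square bracket is at least $(2p-1)\chi^2-4u^2-4y^2$. Suppose that $p\ge4/5$, so that $4q\le4/5$ and $5p-3\ge1$. Then
\be\label{scalpos}
\frac{6q}\kappa\,\cU_0\ \ge\ \frac35\,q\nu\chi^2+\frac15\,\kappa u^2+\frac15\,\nu y^2 .
\ee
For $l\ge2$ we have $\nu\ge5\kappa/8$ and
\[
\|w\|^2=\tfrac13\kappa^2(\chi+u)^2+2\kappa\chi^2+\tfrac23\kappa\nu(\chi+y)^2 .
\]
So $\cU_0$ bounds $\|w\|^2$, with a constant independent of $l$. For $l=1$ we have $\nu=0$ and $Y_{ij}=0$, while (\ref{g2}) sets $\chi=0$. Then $u=-\tau$, and (\ref{scalpos}) again bounds $\|w\|^2$. As a check, note that $\chi$ drops out of (\ref{key}) at $\nu=0$, as invariance under $\xi=\nabla Y$ requires.

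\medskip
We can now combine the three sectors. Let $p\ge4/5$, and let $C$ denote constants that depend only on $p$. By (\ref{con}), $\|\nabla\psi\|\le\|v\|$ and $\int\psi\dv v=\|\nabla\psi\|^2$. The sector estimates therefore give $\|Q\|^2\le C\,\cU$ on the inhomogeneous part. Eq.\ (\ref{U}) and the Cauchy-Schwarz inequality also give
\[
\|\cD w\|^2+\|\nabla z\|^2+\|\nabla h\|^2\le C\left(\cU+\|Q\|^2\right).
\]
Consequently, on the inhomogeneous part, the conserved energy $\cK+\cU$ is bounded above and below by positive multiples of
\begin{align}
\mathcal{N}^2:={}&\|\psi\|_{H^1}^2+\|h\|_{H^1}^2+\|z\|_{H^1}^2+\|w\|^2+\|\Curl w\|^2\nonumber\\
&+\|\pi\|^2+\|E\|^2+\|D_iE^{ai}\|^2+\|\pi_z\|^2 .\nonumber
\end{align}
We conclude that for this part
\be\label{bound}
\mathcal{N}(t)\le C\,\mathcal{N}(0)\qquad\hbox{for all }t\in\mathbb{R}.
\ee

The equations and the gauge conditions commute with $\partial_t$ and with the generators of $SO(4)$, which span the tangent space at each point. Thus (\ref{bound}) holds for all derivatives as well, and Sobolev embedding gives pointwise bounds.

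The lapse and shift are bounded in turn. The trace of the $\pi$ equation in (\ref{lin}) determines $\Delta n$ in terms of $Q$. The first equation determines $\mathsf{L}X$ in terms of $\dot Q$ and $\Pi$. This fixes $n$ up to its mean value, and, by Korn's inequality, it fixes $X$ up to a Killing field with $c=2$. These remainders drop out of (\ref{lin}). They are removed by gauge transformations which leave $Q$ and $\Pi$ unchanged. The time component of $\delta\theta^a$ is algebraic in $X$ and $D_iE^{ai}$.

\medskip
{\sl In the isotropic sector}, $\psi$, $\tau$ and $z$ depend only on $t$. They are gauge invariant, the constraints hold identically, and $n$ drops out. The kinetic energy density is $-\frac32\dot\psi^2+\frac3{4q}\dot\tau^2+H_0^2\dot z^2$. By (\ref{U}) the potential energy density is
\[
\frac3q(q\psi-pz)^2+6p(\psi+z)\tau+\Big(\frac{3p^2}q-\frac32\Big)\tau^2 .
\]
The vector $f=(\psi,\tau,z)^T$ therefore obeys $\ddot f=-\mathsf{A}f$, with
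\be\label{A}
\mathsf{A}=\begin{pmatrix}-2q&-2p&2p\\ 4pq&4p^2-2q&4pq\\ -Mq/p&Mq/p&M\end{pmatrix},
\qquad M:=\frac{3p(1+p)^2}{2q}\,.
\ee
For modes proportional to $e^{i\omega t}$, the values $\lambda=\omega^2$ are the roots of
\be\label{P}
P(\lambda)=\lambda\,G(\lambda)-M\left[\lambda^2-2(5p-3)\lambda+8q\right],\qquad
G(\lambda):=(\lambda+2q)^2-4p^2\lambda .
\ee
The elementary symmetric functions of the roots are
\[
\varepsilon_1=M+4p^2-4q,\qquad \varepsilon_2=2(5p-3)M+4q^2,\qquad \varepsilon_3=8qM>0 .
\]
All solutions are bounded if the roots are positive and distinct. A root outside $[0,\infty)$ gives exponential growth.

First let $p\le4/5$. If all roots were in $[0,\infty)$, they would be positive and would satisfy $\varepsilon_1\varepsilon_2\ge9\varepsilon_3$ and $\varepsilon_2^2\ge3\varepsilon_1\varepsilon_3$. For $p\le3/5$ we have $\varepsilon_1\le M$ and $\varepsilon_2\le4q^2$, which contradicts the first inequality. For $3/5\le p\le4/5$ we have
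\[
M\ge5.76,\qquad \varepsilon_1\ge M-0.16,\qquad \varepsilon_2\le2M+0.64,\qquad \varepsilon_3\ge1.6M .
\]
Then $3\varepsilon_1\varepsilon_3-\varepsilon_2^2\ge0.8M^2-3.328M-0.41>0$, which contradicts the second. So all solutions with $p\le4/5$ are exponentially unstable.

Now let $p\ge4/5$, so that $M>19$ and $qM>3.8$. Then $P(0)<0$, $P'(0)=\varepsilon_2>0$, and
\[
P'(2)=12-10qM-16p^2+16q+4q^2<0,\qquad P(4)=24q(8-2q)-48qM<0 .
\]
Hence $P$ has its local maximum in $(0,2)$, no root in $(-\infty,0]$, and one simple root larger than $4$. The other two roots are governed by the sign of
\[
\mu(p):=\max_{0\le\lambda\le2}P(\lambda)/M .
\]
They are positive and distinct if $\mu>0$, positive and equal if $\mu=0$, and non-real if $\mu<0$.

On $0\le\lambda\le2$ we have $|G|\le8$ and $|\partial_pG|\le26$. Also
\[
\big|\partial_pM^{-1}\big|=\frac2{3p(1+p)^2}\Big[1+\frac qp+\frac{2q}{1+p}\Big]<\frac25 .
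\]
Therefore
\be
\partial_p(P/M)=8+10\lambda+\lambda\left(M^{-1}\partial_pG+G\,\partial_pM^{-1}\right)\ge8+5\lambda ,
\ee
and the continuous function $\mu(p)$ is strictly increasing. At $p=5/6$,
\[
72P=(\lambda-25)(72\lambda^2-167\lambda+68)-720 .
\]
The quadratic factor is positive for $\lambda\le1/2$ and exceeds $-29$ everywhere. On $[0,2]$ this gives $72P\le24.5\cdot29-720<0$, so $\mu(5/6)<0$. At $p=0.835$ and $\lambda=1.16$, the square bracket in (\ref{P}) equals $-0.0604$, while $G>-1.02$ and $M>25$. This gives $P>0$, so $\mu(0.835)>0$. Thus $\mu$ has exactly one zero $p_c$, and $5/6<p_c<0.835$.

For $p>p_c$ the isotropic part consists of three harmonic oscillations and obeys (\ref{bound}) too. This proves a). For $4/5\le p<p_c$ there is a pair of non-real roots. At $p=p_c$ the double root has only one eigenvector, because the minor of $\mathsf{A}-\lambda$ with rows $1,2$ and columns $1,3$ equals $-4pq(\lambda+2)\ne0$. The resulting Jordan block gives linear growth. This proves b).

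\medskip
Two features of the result deserve comment. First, the stability is due to gravity. If the metric is frozen, then $\psi=h=0$ in (\ref{U}), there is no Hamiltonian constraint, and the kinetic energy is positive. The $l=1$ perturbation $\chi=1$, $\tau=-1$, $z=0$ then has $\cU=3q-\frac32$. This is negative for $p>1/2$, and hence throughout the stable range. The perturbation moves the fields by a conformal transformation towards one pole, as in the known instability of a texture on a fixed $S^3$ \cite{Chen}. With dynamical gravity the constraint (\ref{con}) forces the metric to follow, and the mode becomes a diffeomorphism.

Second, for $4/5\le p<p_c$ the solutions are unstable although they have {\sl no} mode with real negative $\omega^2$. This is possible because the kinetic energy of a closed universe is indefinite, so that eigenvalues can leave the real axis in pairs. The merging of two negative eigenvalues, reported in Refs.\ \cite{FR03,FR} for other compact solutions, therefore does not by itself establish stabilization: complex $\omega^2$ must also be excluded. We make no claim here about the stability of those solutions.

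In conclusion, the $SU(2)$ EYMH theory with a Higgs doublet has explicit static closed universes which are linearly {\sl stable} against all perturbations, spherically symmetric or not, exactly when $\beta>\beta_c\approx9.6$. The theorem concerns the linearized equations only. One of the three isotropic oscillations carries negative energy, so nonlinear stability does not follow from energy conservation and remains open.

\end{document}
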